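\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rej}{rej}
\DeclareMathOperator{\viol}{viol}
\DeclareMathOperator{\pred}{pred}

\begin{document}

\title[Approximate counting for higher-order mean-field models]{Approximate Counting for Higher-Order Mean-Field Models at All Temperatures}
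\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider sampling and approximate counting for Gibbs measures on $n$ sites with $k$-body interactions in the mean-field scaling. Call a Hamiltonian $s$-spread if no set of at most $s$ sites carries more than a constant multiple of its share of the interaction weight. For $s>k/2$ we give a fully polynomial randomized approximation scheme for the partition function and a polynomial-time sampler, at every fixed temperature and with arbitrary external fields. This covers dense Markov random fields of every order, as well as sparse models on three-term progressions and Steiner triple systems. The main step is to show that the naive mean-field approximation has error $O(\log n)$. The threshold $k/2$ is exact. For $s\le k/2$ the error can be $\Omega(\log^2 n)$, and the randomized exponential time hypothesis rules out such algorithms.
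\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

This paper concerns two computational tasks for Gibbs measures with many weak interactions: drawing a sample, and computing the partition function $Z$ to small relative error. A first class of examples consists of dense Markov random fields, in which every $k$-tuple of sites may interact with strength of order $n^{1-k}$. These are the positive temperature versions of dense constraint satisfaction problems (Section~\ref{ssec:dense}). A second class comes from additive combinatorics, where a random set is weighted by its number of three-term progressions \cite{CD16} (Section~\ref{ssec:ap}). A third consists of spin systems on combinatorial designs (Section~\ref{ssec:design}). At low temperature these measures can split into many phases, and local Markov chains then mix exponentially slowly.

Earlier work gives high accuracy at high temperature, and low accuracy at all temperatures. For weak interactions one can use Glauber dynamics or the interpolation method \cite{Bar16,BB21}. At general temperatures, the naive mean-field approximation identifies $\log Z$ up to $o(n)$ under low complexity conditions \cite{CD16,BM17,Eld18,Aug20}. For cubic interactions, Mukherjee, Sen and Wu \cite{MSW26} verify such a condition by matrix concentration for the slices of the tensor. On the algorithmic side, Risteski \cite{Ris16}, Jain, Koehler and Mossel \cite{JKM18}, and Jain, Koehler and Risteski \cite{JKR19} approximate $\log Z$ for dense models within $\eps n$. The last two papers allow interactions of any order, and \cite{JKR19} bounds the mean-field error of dense models by $O(n^{2/3})$. These guarantees determine $Z$ only up to a superpolynomial factor, and they give no sampler in total variation. Koehler, Lee and Risteski \cite{KLR22} closed this gap for approximately low-rank Ising models, which include the dense ones. Their algorithm rests on the Hubbard--Stratonovich transform, and so on the Hamiltonian being quadratic. As far as we know, the problem has remained open for interactions of order three or more, even for dense models with Boolean spins. We solve it here, and we determine how far the density assumption can be relaxed.

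\subsection{Our Contributions}

Theorem~\ref{thm:main} gives a sampler and a fully polynomial randomized approximation scheme (FPRAS) at every fixed temperature. Its only hypothesis is that the interaction weight is spread evenly over sets of $s$ sites, for some $s>k/2$. The signs of the interactions are arbitrary, and critical points and phase coexistence are allowed. The hypothesis admits models with only $n^{\lfloor k/2\rfloor+1}$ terms. By comparison, conditions based on the number of terms alone stop giving even the leading order of $\log Z$ at $n^{k-1}$ terms \cite{FLP16,JKR19}.

The algorithm comes from Theorem~\ref{thm:mf}, which says that the mean-field approximation determines $Z$ within a \emph{polynomial} factor and can be computed efficiently. Logarithmic error bounds were known for quadratic Hamiltonians of bounded rank \cite{Eld20}. Our proof starts from a net for the local fields at scale $\delta\sqrt n$, with $\delta$ a fixed constant. We refine it to a net at scale $O(1)$ for those fields which nearly solve the mean-field equation, at only polynomial cost. The fields of a Gibbs sample are of this kind.

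Theorem~\ref{thm:lower} shows that both results fail when $s\le k/2$. In that range quadratic polynomials over a finite field supply $\exp(c\log^2 n)$ phases, which are enough to encode a hard problem.

\subsection{Definitions and Main Results}

Fix integers $k,q\ge2$, and let $n\ge2$. A \emph{Hamiltonian of order $k$} is a function
\[
f(\sigma)=\sum_{S\subseteq[n],\ 1\le|S|\le k}f_S(\sigma_S),\qquad \sigma\in[q]^n,
\]
given by the tables $f_S:[q]^S\to\bR$. Let $\nu=\nu_1\otimes\dots\otimes\nu_n$ be any product probability measure on $[q]^n$. It may vanish at some spins, so it encodes arbitrary external fields and pinnings. The partition function and the Gibbs measure are
\[
Z=\sum_\sigma e^{f(\sigma)}\nu(\sigma),\qquad \mu(\sigma)=Z^{-1}e^{f(\sigma)}\nu(\sigma).
\]

\begin{defn}[Spread Hamiltonian]
For $T\subseteq[n]$ let $W(T)=\sum_{S\supseteq T}\|f_S\|_\infty$. Given an integer $s\ge1$ and a real $\beta\ge1$, we call $f$ \emph{$(s,\beta)$-spread} if
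\[
W(T)\le\beta n^{1-|T|}\qquad\text{whenever }1\le|T|\le s.
\]
\end{defn}

The parameter $\beta$ plays the role of the inverse temperature. Throughout, $C$ denotes constants that depend only on $(k,q,\beta)$ and may change from line to line. Arithmetic operations and evaluations of $\exp$ and $\log$ are counted at unit cost.

\begin{thm}\label{thm:main}
Fix $k,q,\beta$ and $s>k/2$. There are randomized algorithms which, given an $(s,\beta)$-spread Hamiltonian of order $k$, a product measure $\nu$ and $\eps\in(0,1/2)$, do the following.
\begin{enumerate}
\item[(i)] Output a sample whose law is within $\eps$ of $\mu$ in total variation, in time $(n\log(1/\eps))^C$.
\item[(ii)] Output $\widehat Z$ with $\bP(|\widehat Z/Z-1|\le\eps)\ge3/4$, in time $(n/\eps)^C$.
\end{enumerate}
\end{thm}

To state the structural result, let $\Delta\subset\bR^{nq}$ be the set of $m=(m_1,\dots,m_n)$ with each $m_i$ a probability vector on $[q]$. We identify $m$ with the corresponding product measure, and put
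\[
f(m)=\E_{\sigma\sim m}f(\sigma),\qquad I(m)=\sum_i\KL(m_i\|\nu_i),\qquad F(m)=f(m)-I(m).
\]
The mean-field approximation to $\log Z$ is $F^*=\max_\Delta F$. It is a lower bound, since
\begin{equation}\label{eq:gibbs}
\log Z-F(m)=\KL(m\|\mu).
\end{equation}

\begin{thm}\label{thm:mf}
Let $f$ be an $(s,\beta)$-spread Hamiltonian of order $k$, with $s>k/2$.
\begin{enumerate}
\item[(i)] For every $\nu$ we have $0\le\log Z-F^*\le C\log n$.
\item[(ii)] Let $\eta\in(0,1/2)$. There is a randomized preprocessing of $f$ which succeeds with probability at least $1-\eta$. When it succeeds, a deterministic algorithm finds, for any given $\nu$, a point $m\in\Delta$ with $F(m)\ge F^*-C$. Both steps take time $n^C\log(1/\eta)$.
\end{enumerate}
\end{thm}

\begin{rem}
The order $\log n$ cannot be improved. For the critical Curie--Weiss model, $F^*=0$ while $Z$ has order $n^{1/4}$.
\end{rem}

\subsection{Sharpness of the Threshold}

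The randomized exponential time hypothesis (ETH) asserts that, for some $c>0$, no bounded-error randomized algorithm decides $3$-SAT with $N$ variables in time $2^{cN}$. By the sparsification lemma \cite{IPZ01}, one may equivalently take $N$ to be the number of clauses.

\begin{thm}\label{thm:lower}
Let $s\ge2$ and $k=2s$, let $q>k$ be prime, and let $\nu$ be uniform. There are constants $\beta,c>0$ such that the following hold for the class of $(s,\beta)$-spread Hamiltonians of order $k$.
\begin{enumerate}
\item[(i)] For infinitely many $n$, some member of the class has $\log Z-F^*\ge c\log^2n$.
\item[(ii)] Under randomized ETH, for every $\eps>0$, no algorithm running in time $\exp((\log n)^{2-\eps})$ estimates $\log Z$ within $c\log^2n$ with probability at least $3/4$ on the whole class.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:dichotomy}
Assume randomized ETH, and let $k\ge2$ and $s\ge1$. The $(s,\beta)$-spread Hamiltonians of order $k$ admit an FPRAS for all fixed $q$ and $\beta$ if and only if $s>k/2$. The same is true for samplers with total variation error $\eps$ and running time polynomial in $n/\eps$.
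\end{cor}

\subsection{Future Scope}

The exponent in Theorem~\ref{thm:main} grows with $\beta$, and we have not tried to optimize it. It would be useful to know which subclasses allow an exponent independent of $\beta$, and whether part (ii) can be made deterministic. Our lower bound for $s\ge2$ uses more than $2s$ spin values, so we have not determined the threshold for Boolean spins alone. Finally, the hard instances use specially chosen interactions. Particular models with $s\le k/2$, such as a random subset of $[n]$ weighted by its four-term progressions, may still be tractable.

\subsection{Structure of the Paper}

Section~\ref{sec:applications} describes three families of examples. Section~\ref{sec:prelim} contains derivative bounds, moment estimates under $\mu$, and two auxiliary lemmas. Section~\ref{sec:mf} proves Theorem~\ref{thm:mf}, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and Corollary~\ref{cor:dichotomy}. The appendices prove the applications and the auxiliary lemmas.

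\section{Applications}\label{sec:applications}

In this section $\beta_0$ is an arbitrary constant. We call a family of Hamiltonians \emph{tractable} if both conclusions of Theorem~\ref{thm:main} hold for it, with arbitrary $\nu$.

\subsection{Dense Markov Random Fields}\label{ssec:dense}

The first family includes Potts models on dense graphs with couplings of either sign, and $k$-spin models on dense hypergraphs.

\begin{cor}\label{cor:dense}
For all fixed $k$ and $q$, the Hamiltonians with $\|f_S\|_\infty\le\beta_0n^{1-|S|}$ for every $S$ are tractable.
\end{cor}

\subsection{Arithmetic Progressions}\label{ssec:ap}

Let the set of sites $G$ be the interval $[n]$, a cyclic group of order $n$, or an abelian group of odd order $n$. Consider
\begin{equation}\label{eq:ap}
f(\sigma)=\frac1n\sum_{x,h}\psi_{x,h}\big(\sigma_x,\sigma_{x+h},\dots,\sigma_{x+(k-1)h}\big),\qquad\|\psi_{x,h}\|_\infty\le\beta_0,
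\end{equation}
where the sum runs over the $k$-term progressions in $G$. With spins in $\{0,1\}$ and $\psi_{x,h}$ a multiple of the product, this weights a random set by its number of progressions. There are only $O(n^2)$ terms.

\begin{cor}\label{cor:ap}
For $k=3$, the family \eqref{eq:ap} is tractable for all fixed $q$ and $\beta_0$. For $k=4$, $q=5$, $G=\bF_5^d$ and large $\beta_0$, it has no FPRAS under randomized ETH.
\end{cor}

\subsection{Spin Systems on Designs}\label{ssec:design}

No algebraic structure is needed for the positive result.

\begin{cor}\label{cor:design}
Fix $k,q,r$ and $k/2<s\le k$. Suppose $f$ is supported on the edges of a $k$-uniform hypergraph in which every $s$ vertices lie in at most $r$ edges, and $\|f_S\|_\infty\le\beta_0n^{1-s}$. The family of all such $f$ is tractable.
\end{cor}

For example, this applies to the $3$-spin model with couplings $\pm\beta_0/n$ on any Steiner triple system, with any choice of signs.

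\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. Configurations are identified with the vertices of $\Delta$, and $f$ with the polynomial
\[
f(x)=\sum_S\sum_{a\in[q]^S}f_S(a)\prod_{i\in S}x_{i,a_i}.
\]
It is affine in each block $x_i\in\bR^q$, and $\nabla_if$ denotes its gradient in that block. In Sections~\ref{ssec:deriv} and~\ref{ssec:moment} we assume only that $f$ is $(2,\beta)$-spread. This holds under the hypotheses of Theorem~\ref{thm:mf}, because $s>k/2\ge1$.

\subsection{Derivative Bounds}\label{ssec:deriv}

\begin{lem}\label{lem:deriv}
Let $x,y\in\Delta$ and $L_0=q^2k\beta$.
\begin{enumerate}
\item[(a)] The entries of $\nabla f(x)$ and $\nabla^2f(x)$ are at most $\beta$ and $\beta/n$ in absolute value, respectively. In particular, $\nabla^2f(x)$ has Frobenius norm at most $q\beta$.
\item[(b)] The entries in block $(i,j)$ of $\nabla^2f(x)-\nabla^2f(y)$ are at most $\frac{k\beta}{n}\max_{l\ne i,j}\|x_l-y_l\|_1$ in absolute value.
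\item[(c)] $\|\nabla^2f(x)-\nabla^2f(y)\|\le L_0|x-y|/\sqrt n$.
\end{enumerate}
\end{lem}

\begin{proof}
A partial derivative of $f$ vanishes if it involves one site twice. If it involves each site of $T$ once, it is bounded on $\Delta$ by $W(T)$. This gives (a). It also shows that for $i\ne j$, an entry in block $(i,j)$ of the difference is at most
\[
\sum_{l\ne i,j}W(\{i,j,l\})\,\|x_l-y_l\|_1.
\]
Since $\sum_{l\notin T}W(T\cup\{l\})\le kW(T)$, we obtain (b). Summing over $j$ instead, every absolute row sum of the difference is at most $qk\beta\|x-y\|_1/n$. The difference is symmetric and $\|x-y\|_1\le\sqrt{qn}\,|x-y|$, so (c) follows.
\end{proof}

For $u\in\bR^{nq}$ define
\[
\Lambda(u)=\sum_i\log\sum_a\nu_i(a)e^{u_{ia}},\qquad\phi(u)=\nabla\Lambda(u)\in\Delta.
\]
Thus $\phi(u)$ is the measure $\nu$ tilted by the field $u$, and $I(\phi(u))=u\cdot\phi(u)-\Lambda(u)$. The Hessian of $\Lambda$ is block diagonal with eigenvalues in $[0,1]$. Hence $\phi$ is $1$-Lipschitz in each block, and Taylor's theorem gives
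\begin{equation}\label{eq:bregman}
\theta\cdot\phi(u)-\Lambda(\theta)\ge I(\phi(u))-\tfrac12|\theta-u|^2\qquad\text{for all }\theta,u\in\bR^{nq}.
\end{equation}

\subsection{Moment Estimates}\label{ssec:moment}

Let $X\sim\mu$, and put
\[
b(x)=\phi(\nabla f(x)),\qquad\xi(x)=x-b(x).
\]
Then $b_j(X)$ is the conditional mean of $X_j$ given the other spins. For a configuration $x$, let $x^{(j)}$ be obtained by setting the spin at $j$ to $1$, and let $D_jg(x)=g(x)-g(x^{(j)})$. For any $\bR^q$-valued function $g$ we have $\E[\xi_j(X)\cdot g(X^{(j)})]=0$, and therefore
\begin{equation}\label{eq:center}
\big|\E[\xi_j(X)\cdot g(X)]\big|\le2\,\E|D_jg(X)|.
\end{equation}
This use of conditional centering follows \cite{Cha07,CD16}; see \cite{MSW26} for cubic Hamiltonians. In our setting it gives bounds that do not grow with $n$.

\begin{lem}\label{lem:moment}
We have
\[
\big|\E[f(X)-f(b(X))]\big|\le C\qquad\text{and}\qquad\E\big|\nabla f(X)-\nabla f(b(X))\big|^2\le C.
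\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:deriv}(a), each entry of $D_j\nabla f$ is at most $2\beta/n$ in absolute value. So $\|D_jb_l\|_1\le C/n$ for every $l$. For $t\in[0,1]$ let $x^t=b(x)+t\xi(x)\in\Delta$. Then
\begin{equation}\label{eq:path}
\|D_jx^t_l\|_1\le C/n\qquad\text{for }l\ne j.
\end{equation}

Write $f(x)-f(b(x))=\sum_j\xi_j(x)\cdot G_j(x)$, where $G_j(x)=\int_0^1\nabla_jf(x^t)\,dt$. The function $\nabla_jf$ does not depend on block $j$. Hence \eqref{eq:path} and Lemma~\ref{lem:deriv}(a) give $|D_jG_j|\le C/n$. The first claim follows from \eqref{eq:center}.

Next fix a coordinate $(i,a)$, and write
\[
R(x):=\partial_{ia}f(x)-\partial_{ia}f(b(x))=\sum_j\xi_j(x)\cdot g_j(x),\qquad g_j(x)=\int_0^1\nabla_j\partial_{ia}f(x^t)\,dt.
\]
Lemma~\ref{lem:deriv}(a) gives $|R|\le C$, $|D_jR|\le C/n$ and $|g_j|\le C/n$. Lemma~\ref{lem:deriv}(b) and \eqref{eq:path} give $|D_jg_j|\le C/n^2$. Thus $|D_j(Rg_j)|\le C/n^2$, and \eqref{eq:center} yields
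\[
\E R(X)^2=\sum_j\E\big[\xi_j(X)\cdot R(X)g_j(X)\big]\le C/n.
\]
Summing over the $nq$ coordinates proves the second claim.
\end{proof}

\subsection{Auxiliary Lemmas}

The next two lemmas are versions of known results. We prove them in Appendix~\ref{app:aux} in the form needed here. The first is the bootstrapping principle of Sinclair and Jerrum \cite{SJ89}.

\begin{lem}\label{lem:tree}
Consider a rooted tree in which every node has at most $q$ children, and every leaf has depth $n$ and a positive weight. Let $Z(\tau)$ be the total weight of the leaves below the node $\tau$. Suppose an oracle returns the children of $\tau$ and a fixed number $\widehat Z(\tau)\in[Z(\tau)/R,Z(\tau)]$, which equals $Z(\tau)$ at the leaves. Then one can sample a leaf with probability proportional to its weight, up to total variation error $\eps$, with $(qnR\log(1/\eps))^{O(1)}$ oracle calls and operations.
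\end{lem}

The second is a low degree test, proved by the self-correction method of \cite{RS96,KS08}. Let $s\ge2$ and $k=2s$, let $q>k$ be prime, and let $V=\bF_q^d$. Let $\cQ$ be the set of polynomials $V\to\bF_q$ of degree at most two. A \emph{curve} is a polynomial map $\gamma:\bF_q\to V$ of degree less than $s$. The values of a uniformly random curve at any $s$ distinct arguments are independent and uniform. We say that $\sigma:V\to\bF_q$ \emph{passes} $\gamma$ if
\[
\sum_{t=1}^kc_t\,\sigma(\gamma(t))=0,\qquad\text{where }c_t=(-1)^{t-1}\binom{k-1}{t-1}\ne0.
\]
Let $\rej(\sigma)$ be the fraction of curves that $\sigma$ does not pass. Every $P\in\cQ$ passes every curve, since $P\circ\gamma$ has degree at most $k-2$.

\begin{lem}\label{lem:test}
If $\rej(\sigma)\le1/(4k^2)$, then $\sigma$ differs from some $P\in\cQ$ in at most $2\rej(\sigma)|V|$ points.
\end{lem}

\section{Mean-Field Analysis}\label{sec:mf}

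This section proves Theorem~\ref{thm:mf} in three steps. Let
\[
\cG=\{\nabla f(x):x\in\Delta\},\qquad\delta=\frac1{8L_0}.
\]
A \emph{coarse net} is a finite set $\cU\subseteq\cG$ such that every point of $\cG$ is within $\delta\sqrt n$ of $\cU$. This notion does not involve $\nu$. We first construct a coarse net, which is the only step that uses $s>k/2$. We then refine it, and finally turn the refined net into a bound on $\log Z$.

\subsection{A Coarse Net}

We control $\cG$ by matrix concentration for the slices of the interaction tensor, as \cite{MSW26} does for $k=3$. To make this constructive we use exhaustive sampling \cite{AKK99}; compare the covering nets of \cite{BH15}.

\begin{prop}\label{prop:coarse}
Under the hypotheses of Theorem~\ref{thm:mf}, there is a randomized algorithm running in time $n^C\log(1/\eta)$ whose output is a coarse net with probability at least $1-\eta$. In particular, there is a coarse net of size at most $n^C$.
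\end{prop}

\begin{proof}
For $2\le j\le k$, write the homogeneous part of degree $j$ of $f$ as $A_j(x,\dots,x)$, with $A_j$ symmetric and $j$-linear. Let $r=\lceil(j-1)/2\rceil$ and $r'=\lfloor(j-1)/2\rfloor$. Since $k\le2s-1$, we have $r'+1\le r+1\le s$. For $z\in\bR^{nq}$, let $B_j(z)$ be the tensor $n^{(j-1)/2}A_j(z,\cdot,\dots,\cdot)$, viewed as a matrix with $(nq)^r$ rows and $(nq)^{r'}$ columns. Let $B(z)$ be the block diagonal matrix formed from $B_2(z),\dots,B_k(z)$.

Take a basis vector $e_{ia}$. A row of $A_j(e_{ia},\cdot,\dots,\cdot)$ fixes $r+1$ sites, so its absolute sum is at most $q^{r'}\beta n^{-r}$. Likewise, each absolute column sum is at most $q^r\beta n^{-r'}$. The operator norm is at most the geometric mean of these two bounds. Hence
\begin{equation}\label{eq:slice}
\|B(e_{ia})\|\le K:=\beta q^k.
\end{equation}

Let $x,y\in\Delta$ and let $v$ be a unit vector. By telescoping, the degree $j$ part of $(\nabla f(x)-\nabla f(y))\cdot v$ is a sum of $j(j-1)$ terms $A_j(x-y,z_1,\dots,z_{j-2},v)$, with each $z_l\in\{x,y\}$. Since $|z_l|\le\sqrt n$, each term is at most $n^{-1/2}\|B_j(x-y)\|$. Therefore
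\begin{equation}\label{eq:gradB}
|\nabla f(x)-\nabla f(y)|\le k^3n^{-1/2}\|B(x-y)\|.
\end{equation}

Let $N_0\le n^C$ be the total number of rows and columns of $B$. Set $\kappa=\delta/(6k^3)$ and $t=\lceil32K^2\kappa^{-2}\log(2N_0)\rceil$. One round of the algorithm draws independent uniform sites $i_1,\dots,i_t$. For each of the $q^t\le n^C$ sequences $a\in[q]^t$, it forms
\[
\widehat B=\frac1t\sum_{l=1}^tB(e_{i_la_l}).
\]
It then finds $y\in\Delta$ that minimizes the convex function $\|B(y)/n-\widehat B\|$ up to an additive error $\kappa$, and outputs $\nabla f(y)$. A round takes time $n^C$.

Fix $x\in\Delta$, and suppose each $a_l$ is drawn from $x_{i_l}$. The matrices $B(e_{i_la_l})$ are then independent with mean $B(x)/n$. The matrix Hoeffding inequality \cite[Theorem 1.3]{Tro12}, applied to Hermitian dilations, says that an average of $t$ independent centered matrices of norm at most $2K$ has norm at least $\kappa$ with probability at most $N_0\exp(-t\kappa^2/(32K^2))$. This is at most $1/2$. So by \eqref{eq:slice}, with probability at least $1/2$ over the sites, some $a$ satisfies $\|\widehat B-B(x)/n\|\le\kappa$. The corresponding $y$ has $\|B(x-y)\|\le3\kappa n$. By \eqref{eq:gradB}, it satisfies $|\nabla f(x)-\nabla f(y)|\le\delta\sqrt n/2$.

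Since $\nabla f$ is $q\beta$-Lipschitz on $\Delta$, a grid in each simplex gives at most $C^n$ points of $\Delta$ whose gradients cover $\cG$ at scale $\delta\sqrt n/2$. Run $Cn+\log_2(1/\eta)$ independent rounds, and take a union bound over these points.
\end{proof}

\subsection{Refining the Net}

Define the residual of a field $u$ in the mean-field equation by
\[
\rho(u)=|u-\nabla f(\phi(u))|.
\]
Near each point of a coarse net, the map $u\mapsto\nabla f(\phi(u))$ is a contraction apart from a term of bounded rank. We can guess that term and iterate. Enumeration over outlying eigenspaces is also used, for quadratic $f$, in \cite{KLR22}.

\begin{prop}\label{prop:refine}
Let $f$ be $(2,\beta)$-spread. Given $\nu$ and a coarse net $\cU$, a deterministic algorithm running in time $|\cU|n^C$ outputs a set $\Theta\subset[-\beta,\beta]^{nq}$, of size at most $|\cU|n^C$, such that
\[
\dist(u,\Theta)\le2\rho(u)+3\qquad\text{for every }u\in\cG.
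\]
\end{prop}

\begin{proof}
Fix $u^0\in\cU$ and let $H=\nabla^2f(\phi(u^0))$. By Lemma~\ref{lem:deriv}(a), at most $64q^2\beta^2$ eigenvalues of $H$ exceed $1/8$ in absolute value. An approximate spectral decomposition therefore gives a matrix $L$ with $\|H-L\|\le1/4$, whose rank and norm are at most $C$. All vectors $Lm$ with $m\in\Delta$ lie in a ball of radius $C\sqrt n$ in the range of $L$. Choose a grid of at most $n^C$ points that comes within distance $1$ of every point of this ball. For $w$ in the grid, define
\[
T_w(v)=\nabla f(\phi(v))-L\phi(v)+w.
\]

We claim that $T_w$ is $\frac12$-Lipschitz on the ball $\{v:|v-u^0|\le2\delta\sqrt n\}$. If $v,v'$ lie in this ball, the segment from $\phi(v)$ to $\phi(v')$ stays within $2\delta\sqrt n$ of $\phi(u^0)$. On that segment, Lemma~\ref{lem:deriv}(c) gives
\[
\|\nabla^2f-L\|\le2\delta L_0+\tfrac14=\tfrac12.
\]
The claim follows because $\phi$ is $1$-Lipschitz.

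For every pair $(u^0,w)$, set $v^0=u^0$ and $v^{t+1}=T_w(v^t)$, and stop at $t_0=\lceil\log_2n\rceil$. Let $\Theta$ consist of $\cU$ and the projections of all the points $v^{t_0}$ onto $[-\beta,\beta]^{nq}$. This cube contains $\cG$, so projecting does not increase the distance to any point of $\cG$.

Now let $u\in\cG$, and pick $u^0\in\cU$ with $|u-u^0|\le\delta\sqrt n$. If $2\rho(u)+2\ge\delta\sqrt n$, then $u^0$ is already close enough. Otherwise pick $w$ with $|w-L\phi(u)|\le1$, so that $|T_w(u)-u|\le\rho(u)+1$. By induction on $t$, the iterates stay in the ball and satisfy
\[
|v^{t+1}-u|\le\tfrac12|v^t-u|+\rho(u)+1\le\delta\sqrt n.
\]
Consequently $|v^{t_0}-u|\le2^{-t_0}\delta\sqrt n+2\rho(u)+2\le2\rho(u)+3$.
\end{proof}

\subsection{From Nets to the Free Energy}

As in \cite{CD16}, we compare $\mu$ with a mixture of product measures indexed by a net. To keep the error logarithmic, we round $\nabla f(X)$ to the net at random. The mean of this rounding varies smoothly with $X$, so \eqref{eq:center} applies to it.

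\begin{prop}\label{prop:entropy}
Let $f$ be $(2,\beta)$-spread and $X\sim\mu$. For every finite nonempty $\Theta\subset[-\beta,\beta]^{nq}$,
\[
\log Z-F^*\le C\Big(1+\log|\Theta|+\E\dist(\nabla f(X),\Theta)^2\Big).
\]
\end{prop}

\begin{proof}
For a configuration $x$ write $u=\nabla f(x)$. Let $\pi_x$ be the probability measure on $\Theta$ proportional to $\exp(-|\theta-u|^2)$, and let $\langle\cdot\rangle_x$ denote the average under $\pi_x$. Put
\[
\bar\theta(x)=\langle\theta\rangle_x,\qquad J_j(x)=\langle|\theta_j-u_j|^2\rangle_x,\qquad J(x)=\sum_jJ_j(x).
\]
The entropy of $\pi_x$ equals $J(x)+\log\sum_\theta e^{-|\theta-u|^2}$, and it is at most $\log|\Theta|$. Hence
\begin{equation}\label{eq:J}
J(x)\le\dist(u,\Theta)^2+\log|\Theta|.
\end{equation}

The function $Q(x)=|\Theta|^{-1}\sum_\theta e^{\theta\cdot x-\Lambda(\theta)}$ is a probability density with respect to $\nu$. So $\KL(\mu\|\nu)\ge\E\log Q(X)$. A sum of positive terms is at least its largest term, and so \eqref{eq:bregman} gives
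\[
\log Q(x)+\log|\Theta|\ge\langle\theta\cdot x-\Lambda(\theta)\rangle_x\ge\bar\theta(x)\cdot\xi(x)+I(b(x))-\tfrac12J(x).
\]
We now use $\log Z=\E f(X)-\KL(\mu\|\nu)$, the first bound of Lemma~\ref{lem:moment}, and $F(b(X))\le F^*$. This yields
\begin{equation}\label{eq:almost}
\log Z\le F^*+C+\log|\Theta|+\tfrac12\E J(X)-\E[\bar\theta(X)\cdot\xi(X)].
\end{equation}

It remains to bound the last term. Fix $x$ and $j$, and let $u'=\nabla f(x^{(j)})$, so that $|u'-u|\le C/\sqrt n$. The measure $\pi_{x^{(j)}}$ is proportional to $e^\zeta\pi_x$, where $\zeta(\theta)=2(\theta-u)\cdot(u'-u)$. Both $\theta$ and $u$ lie in $[-\beta,\beta]^{nq}$, so
\[
|\zeta(\theta)|\le C|\theta-u|/\sqrt n\le C.
\]
By the Cauchy--Schwarz inequality,
\[
|D_j\bar\theta_j(x)|=\frac{|\mathrm{Cov}_{\pi_x}(\theta_j,e^\zeta)|}{\langle e^\zeta\rangle_x}\le C\sqrt{J_j(x)\,\langle\zeta^2\rangle_x}\le C\sqrt{J_j(x)J(x)/n}.
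\]
Since $\sum_j\sqrt{J_j}\le\sqrt{nJ}$, inequality \eqref{eq:center} gives $|\E[\bar\theta(X)\cdot\xi(X)]|\le C\,\E J(X)$. Substitute this and \eqref{eq:J} into \eqref{eq:almost}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mf}}

\begin{proof}
(i) Take a coarse net of size at most $n^C$ from Proposition~\ref{prop:coarse}, and let $\Theta$ be given by Proposition~\ref{prop:refine}. Then $\log|\Theta|\le C\log n$. We have
\[
\rho(\nabla f(X))=|\nabla f(X)-\nabla f(b(X))|,
\]
so the second bound of Lemma~\ref{lem:moment} gives $\E\dist(\nabla f(X),\Theta)^2\le C$. Proposition~\ref{prop:entropy} now gives the upper bound. The lower bound is \eqref{eq:gibbs}.

(ii) The preprocessing is Proposition~\ref{prop:coarse}. Given $\nu$, compute $\Theta$ and output the point $\phi(\theta)$, $\theta\in\Theta$, at which $F$ is largest.

Let $m^*$ maximize $F$, and let $u=\nabla f(m^*)$. Each block $m_i^*$ maximizes $m_i\cdot u_i-\KL(m_i\|\nu_i)$, so $m^*=\phi(u)$ and $\rho(u)=0$. Hence some $\theta\in\Theta$ has $|\theta-u|\le3$, and $m=\phi(\theta)$ has $|m-m^*|\le3$. By Lemma~\ref{lem:deriv}(a),
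\[
f(m)\ge f(m^*)+u\cdot(m-m^*)-\tfrac92q\beta.
\]
By \eqref{eq:bregman}, with the roles of $\theta$ and $u$ exchanged,
\[
I(m)\le u\cdot m-\Lambda(u)+\tfrac92=I(m^*)+u\cdot(m-m^*)+\tfrac92.
\]
Subtracting gives $F(m)\ge F^*-C$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Theorem~\ref{thm:mf} is uniform in $\nu$, so it also applies after any set of spins has been pinned.

\begin{proof}
(i) Run the preprocessing with $\eta=\eps/2$, and suppose that it succeeds. Consider the tree of prefixes $\tau=(\tau_1,\dots,\tau_j)$, $0\le j\le n$, with $\nu_i(\tau_i)>0$ for all $i\le j$. Give the leaf $\sigma$ the weight $e^{f(\sigma)}\nu(\sigma)$. Let $\nu^\tau$ be obtained from $\nu$ by replacing $\nu_i$ with the point mass at $\tau_i$, for each $i\le j$. Then $Z(\tau)$ is $\prod_{i\le j}\nu_i(\tau_i)$ times the partition function of $(f,\nu^\tau)$.

Let $F_\tau$ be the value of the mean-field functional of $(f,\nu^\tau)$ at the point found in Theorem~\ref{thm:mf}(ii). Set
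\[
\widehat Z(\tau)=e^{F_\tau}\prod_{i\le j}\nu_i(\tau_i).
\]
The two parts of Theorem~\ref{thm:mf} give $n^{-C}Z(\tau)\le\widehat Z(\tau)\le Z(\tau)$. At a leaf $\nu^\tau$ is a point mass, and $\widehat Z(\tau)=Z(\tau)$. Apply Lemma~\ref{lem:tree} with $R=n^C$ and error $\eps/2$.

(ii) We use the reduction of Jerrum, Valiant and Vazirani \cite{JVV86}. Suppose $\tau_1,\dots,\tau_{j-1}$ have been chosen. Conditioning $\mu$ on these spins gives the Gibbs measure of $f$ with a pinned reference measure, so (i) applies to it. Take $(n/\eps)^C$ samples, each with total variation error at most $\eps/(100qn)$. Let $\tau_j$ be the most frequent spin at site $j$, and $\widehat p_j$ its frequency. By Hoeffding's inequality, with probability at least $1-1/(4n)$ the true conditional probability $p_j$ of $\tau_j$ is at least $1/(2q)$, and $|\widehat p_j/p_j-1|\le\eps/(4n)$. After $n$ steps,
\[
Z=\frac{e^{f(\tau)}\nu(\tau)}{p_1\cdots p_n}.
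\]
Replacing each $p_j$ by $\widehat p_j$ gives the required estimate.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We use the notation of Lemma~\ref{lem:test}. The sites are the $n=q^d$ points of $V$, the spins lie in $\bF_q$, and $\nu$ is uniform. For a large constant $\lambda$, let
\[
f_0(\sigma)=-\lambda n\rej(\sigma),
\]
with partition function $Z_0$ and Gibbs measure $\mu_0$. Grouping curves by the set $\{\gamma(1),\dots,\gamma(k)\}$ writes $f_0$ as a Hamiltonian of order $k$. For a random curve, this set contains a given $T$ with $|T|\le s$ with probability at most $k^sn^{-|T|}$. So $f_0$ is $(s,\lambda k^s)$-spread. Moreover $f_0(\sigma+P)=f_0(\sigma)$ for every $P\in\cQ$, and
\begin{equation}\label{eq:Q}
\log|\cQ|=\binom{d+2}{2}\log q=\Theta(\log^2n).
\end{equation}

\subsection{The Phases}

Let $\eps_0=1/(2k^2)$, and fix $U\subset V$ with $|U|\le\eps_0n$. For $P\in\cQ$, let $\cB_P$ be the set of configurations that differ from $P$ at no more than $\eps_0n$ sites outside $U$. By the Schwartz--Zippel lemma, distinct members of $\cQ$ differ in at least $(1-2/q)n\ge n/2$ points. Hence distinct sets $\cB_P$ are at Hamming distance at least $n/4$ from one another.

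\begin{lem}\label{lem:phases}
Suppose $\lambda\ge4k^2(1+\log q)$.
\begin{enumerate}
\item[(a)] The sets $\cB_P$ have equal $\mu_0$-measure, and their union has measure at least $1-e^{-n}$.
\item[(b)] Let $Y$ be the number of sites of $U$ at which $\sigma$ differs from $P$. Then
\[
\mu_0(Y=0\mid\cB_P)\ge2^{-|U|}\qquad\text{and}\qquad\E_{\mu_0}[e^{\lambda Y}\mid\cB_P]\le2^{|U|}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The measures are equal by invariance under adding members of $\cQ$. Outside the union, Lemma~\ref{lem:test} gives $\rej>1/(4k^2)$. Since $f_0(0)=0$, the complement of the union has measure at most $q^ne^{-\lambda n/(4k^2)}\le e^{-n}$.

(b) Let $\sigma\in\cB_P$ and $v\in U$. Call a site \emph{bad} if it lies in $U$ or if $\sigma$ differs from $P$ there. There are at most $2\eps_0n$ bad sites. Call a curve \emph{good} if $\gamma(t)=v$ for some $t\in[k]$ and none of its other $k-1$ points is bad. By pairwise independence, the good curves have probability at least
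\[
\frac kn\big(1-2\eps_0(k-1)\big)\ge\frac{3k}{4n}.
\]
The remaining curves that meet $v$ have probability at most $k/(4n)$.

A good curve is passed exactly when $\sigma(v)=P(v)$. So changing the spin at $v$ from $P(v)$ to any other value increases $\rej$ by at least $k/(2n)\ge2/n$. The event $\cB_P$ does not depend on the spins in $U$. Thus on $\cB_P$, given all the other spins, the probability that $\sigma(v)\ne P(v)$ is at most $p=qe^{-2\lambda}$. Revealing the sites of $U$ one at a time shows that $Y$ is stochastically dominated by a binomial variable with parameters $|U|$ and $p$. Both bounds follow, because $p\le1/2$ and $pe^\lambda\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Take $U=\emptyset$ and $n$ large. Let $m$ be any product measure. We claim that some event $A$ has $m(A)\ge1/4$ and $\mu_0(A)\le1/|\cQ|$.

If the complement of $\bigcup_P\cB_P$ has $m$-measure at least $1/4$, it serves as $A$, by Lemma~\ref{lem:phases}(a) and \eqref{eq:Q}. If some $\cB_P$ has $m$-measure at least $1/4$, it serves as $A$. In the remaining case, the sets $\cB_P$ can be divided into two groups, each of $m$-measure at least $1/4$. By the bounded differences inequality, two such events are within Hamming distance $O(\sqrt n)$ of each other. This contradicts their separation by $n/4$, and proves the claim.

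By data processing, $\KL(m\|\mu_0)\ge\frac14\log|\cQ|-\log2$. Now apply \eqref{eq:gibbs} and \eqref{eq:Q}.
\end{proof}

\subsection{The Reduction}

We use Dinur's nearly linear PCP theorem \cite{Din07} in its standard bounded occurrence form. There are constants $\alpha,\ell>0$ and a polynomial-time map with the following properties. It sends a $3$-CNF formula with $N$ clauses to one with $M\le N(\log N)^{O(1)}$ clauses, in which each variable occurs at most $\ell$ times. If the input is satisfiable, so is the output. Otherwise every assignment violates at least $\alpha M$ clauses of the output. We may assume that the variables within each clause are distinct.

We will store an assignment in the coefficients of a bilinear form in $O(\sqrt M)$ variables. The resulting instance has size $\exp(O(\sqrt M))$, as in the quasi-polynomial lower bounds of \cite{AIM14}.

\begin{lem}\label{lem:encode}
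From the output formula, with $M$ large, one can compute $d=\Theta(\sqrt M)$, a set $U\subset\bF_q^d$ with $|U|\le28M$, and sets $A_v\subseteq\bF_q$ for $v\in U$, in polynomial time and with the following property. Let
\[
\viol(\sigma)=\#\{v\in U:\sigma(v)\notin A_v\}.
\]
If the formula is satisfiable, then $\viol(P)=0$ for some $P\in\cQ$. Otherwise $\viol(P)\ge\alpha M$ for every $P\in\cQ$.
\end{lem}

\begin{proof}
Let $h=\lceil\sqrt M\rceil$ and $d_0=3\ell h$. Divide the clauses into at most $h$ \emph{rows}, each with at most $h$ clauses. A variable shares a row with fewer than $d_0$ other variables. So a greedy coloring gives each variable $x$ a \emph{column} $c(x)\in[d_0]$, such that variables sharing a row have different columns. Let $r(x)$ be the first row in which $x$ occurs.

For each clause, lying in row $r$ say, impose the following conditions on a matrix $G\in\bF_q^{d_0\times d_0}$. Here $x$ ranges over the variables of the clause.
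\begin{enumerate}
\item $G_{r(x),c(x)}\in\{0,1\}$.
\item $G_{r,c(x)}-G_{r(x),c(x)}=0$, if $r\ne r(x)$.
\item $\sum_{x\text{ positive}}G_{r,c(x)}+\sum_{x\text{ negated}}(1-G_{r,c(x)})\ne0$.
\end{enumerate}
This gives a list of at most $7M$ conditions. Each has the form $y^{\mathsf T}Gz\in A$, with $y,z\ne0$.

Given a satisfying assignment, write the value of $x$ in position $(r,c(x))$ for every row $r$ in which $x$ occurs, and put zeros elsewhere. Since $q>3$, all the conditions hold. Conversely, given $G$, declare $x$ true when $G_{r(x),c(x)}=1$. This assignment satisfies every clause whose conditions all hold. So in the unsatisfiable case, every $G$ violates at least $\alpha M$ conditions on the list.

Let $d=3d_0$, and write the points of $\bF_q^d$ as $(y,z,w)$. Give each condition on the list its own label $w\in\bF_q^{d_0}$. For the condition $y^{\mathsf T}Gz\in A$ with label $w$, put four sites into $U$. The site $(y,z,w)$ has allowed set $A$. The sites $(y,0,w)$, $(0,z,w)$ and $(0,0,w)$ have allowed set $\{0\}$. All these sites are distinct.

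If $G$ meets every condition, then $P(y,z,w)=y^{\mathsf T}Gz$ has $\viol(P)=0$. For an arbitrary $P\in\cQ$, let $G_{ij}$ be the coefficient of $y_iz_j$. Then
\[
P(y,z,w)-P(y,0,w)-P(0,z,w)+P(0,0,w)=y^{\mathsf T}Gz.
\]
So each condition violated by $G$ contributes at least one site to $\viol(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Take $d$ and $U$ from Lemma~\ref{lem:encode}. Then $\log n=\Theta(\sqrt M)$, so $|U|\le\eps_0n$ for large $M$. Let $f_1=f_0-\lambda\viol$, with partition function $Z_1$. Both $f_0$ and $f_1$ are $(s,\beta)$-spread with $\beta=\lambda(k^s+1)$, and both can be written down in time $n^{O(1)}$. We have
\[
Z_1/Z_0=\E_{\mu_0}e^{-\lambda\viol(\sigma)}.
\]

In the satisfiable case, choose $P$ with $\viol(P)=0$. Lemma~\ref{lem:phases} and \eqref{eq:Q} give
\[
Z_1/Z_0\ge\frac{2^{-|U|}}{2|\cQ|}\ge e^{-C_1M},
\]
where $C_1$ does not depend on $\lambda$. In the unsatisfiable case, $\viol(\sigma)\ge\alpha M-Y$ on each $\cB_P$. So Lemma~\ref{lem:phases} gives
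\[
Z_1/Z_0\le e^{-n}+2^{28M}e^{-\lambda\alpha M}.
\]
Fix $\lambda$ so large that this is at most $e^{-(C_1+5)M}$ for all large $M$.

Estimates of $\log Z_0$ and $\log Z_1$ with additive error at most $M$ now decide satisfiability. We have $M\ge c\log^2n$ for a constant $c>0$, and the success probability can be amplified by taking medians. An algorithm as in the statement, where we may assume $\eps<1$, would therefore decide $3$-SAT in time $\exp(O(M^{1-\eps/2}))=2^{o(N)}$. This contradicts randomized ETH.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
For $s>k/2$, apply Theorem~\ref{thm:main}. For $2\le s\le k/2$, Theorem~\ref{thm:lower} excludes an FPRAS, since a Hamiltonian of order $2s$ also has order $k$. For $s=1$, the class contains the antiferromagnetic Ising models of bounded degree. At low temperature these have no FPRAS unless $\mathsf{NP}=\mathsf{RP}$ \cite{SS14}, which randomized ETH excludes. Finally, a sampler for all $\nu$ yields an FPRAS, by the proof of Theorem~\ref{thm:main}(ii).
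\end{proof}

\begin{thebibliography}{99}

\bibitem{AIM14} S. Aaronson, R. Impagliazzo and D. Moshkovitz, \emph{AM with multiple Merlins}, Proc. CCC, 2014.

\bibitem{AKK99} S. Arora, D. Karger and M. Karpinski, \emph{Polynomial time approximation schemes for dense instances of NP-hard problems}, J. Comput. System Sci. \textbf{58} (1999).

\bibitem{Aug20} F. Augeri, \emph{Nonlinear large deviation bounds with applications to Wigner matrices and sparse Erd\H{o}s--R\'enyi graphs}, Ann. Probab. \textbf{48} (2020).

\bibitem{Bar16} A. Barvinok, \emph{Combinatorics and Complexity of Partition Functions}, Springer, 2016.

\bibitem{BB21} A. Barvinok and N. Barvinok, \emph{More on zeros and approximation of the Ising partition function}, Forum Math. Sigma \textbf{9} (2021).

\bibitem{BM17} A. Basak and S. Mukherjee, \emph{Universality of the mean-field for the Potts model}, Probab. Theory Related Fields \textbf{168} (2017).

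\bibitem{BH15} F. Brand\~ao and A. Harrow, \emph{Estimating operator norms using covering nets}, preprint, 2015.

\bibitem{Cha07} S. Chatterjee, \emph{Estimation in spin glasses: a first step}, Ann. Statist. \textbf{35} (2007).

\bibitem{CD16} S. Chatterjee and A. Dembo, \emph{Nonlinear large deviations}, Adv. Math. \textbf{299} (2016).

\bibitem{Din07} I. Dinur, \emph{The PCP theorem by gap amplification}, J. ACM \textbf{54} (2007).

\bibitem{Eld18} R. Eldan, \emph{Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations}, Geom. Funct. Anal. \textbf{28} (2018).

\bibitem{Eld20} R. Eldan, \emph{Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation}, Probab. Theory Related Fields \textbf{176} (2020).

\bibitem{FLP16} D. Fotakis, M. Lampis and V. Th. Paschos, \emph{Sub-exponential approximation schemes for CSPs: from dense to almost sparse}, Proc. STACS, 2016; arXiv:1507.04391.

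\bibitem{IPZ01} R. Impagliazzo, R. Paturi and F. Zane, \emph{Which problems have strongly exponential complexity?}, J. Comput. System Sci. \textbf{63} (2001).

\bibitem{JKM18} V. Jain, F. Koehler and E. Mossel, \emph{The mean-field approximation: information inequalities, algorithms, and complexity}, Proc. COLT, 2018; arXiv:1802.06126.

\bibitem{JKR19} V. Jain, F. Koehler and A. Risteski, \emph{Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: a unified perspective}, Proc. STOC, 2019; arXiv:1808.07226.

\bibitem{JVV86} M. Jerrum, L. Valiant and V. Vazirani, \emph{Random generation of combinatorial structures from a uniform distribution}, Theoret. Comput. Sci. \textbf{43} (1986).

\bibitem{KS08} T. Kaufman and M. Sudan, \emph{Algebraic property testing: the role of invariance}, Proc. STOC, 2008.

\bibitem{KLR22} F. Koehler, H. Lee and A. Risteski, \emph{Sampling approximately low-rank Ising models: MCMC meets variational methods}, Proc. COLT, 2022; arXiv:2202.08907.

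\bibitem{MSW26} S. Mukherjee, A. Sen and Q. Wu, \emph{Joint parameters estimation in cubic tensor model}, arXiv:2607.29619, 2026.

\bibitem{Ris16} A. Risteski, \emph{How to calculate partition functions using convex programming hierarchies: provable bounds for variational methods}, Proc. COLT, 2016.

\bibitem{RS96} R. Rubinfeld and M. Sudan, \emph{Robust characterizations of polynomials with applications to program testing}, SIAM J. Comput. \textbf{25} (1996).

\bibitem{SJ89} A. Sinclair and M. Jerrum, \emph{Approximate counting, uniform generation and rapidly mixing Markov chains}, Inform. and Comput. \textbf{82} (1989).

\bibitem{SS14} A. Sly and N. Sun, \emph{Counting in two-spin models on $d$-regular graphs}, Ann. Probab. \textbf{42} (2014).

\bibitem{Tro12} J. Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. \textbf{12} (2012).

\end{thebibliography}

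\appendix

\section{Proofs for Applications}

For each positive statement it suffices to check the hypothesis of Theorem~\ref{thm:main}. We may assume $\beta_0\ge1$.

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
A set $T$ lies in at most $n^{j-|T|}$ sets of size $j$. Hence $W(T)\le k\beta_0n^{1-|T|}$, and $f$ is $(k,k\beta_0)$-spread.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ap}]
For $k=3$, a site lies in at most $3n$ of the progressions indexed by $(x,h)$, and two distinct sites lie in at most $8$. So $f$ is $(2,8\beta_0)$-spread. For $s=2$ and $q=5$, the points $\gamma(1),\dots,\gamma(4)$ of a curve form a four-term progression in $\bF_5^d$, and there are $n^2$ curves. So $f_0$ has the form \eqref{eq:ap} with $\beta_0=\lambda$. The single-site terms of $f_1$ can be absorbed into $\nu$, which changes $Z_1$ by a known factor. The proof of Theorem~\ref{thm:lower}(ii) then applies.
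\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:design}]
A set $T$ with $|T|\le s$ lies in at most $rn^{s-|T|}$ edges. Hence $f$ is $(s,r\beta_0)$-spread.
\end{proof}

\section{Proofs for Auxiliary Lemmas}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Let $o$ be the root and $\tau^-$ the parent of $\tau$. Give the edge $\{\tau,\tau^-\}$ the weight $\widehat Z(\tau)$, and consider the lazy weighted random walk on the tree. Its stationary law is proportional to the weighted degree, and $\deg(\tau)\le2Z(\tau)$. Summing level by level, the degrees in the subtree of $\tau$ total at most $4nZ(\tau)$. So the root has stationary mass at least $1/(4nR)$. The leaves together have mass at least $1/(4n)$, and on the leaves the stationary law is proportional to the leaf weights.

For any function $g$ on the nodes, the Cauchy--Schwarz inequality along paths to the root gives
\begin{align*}
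\sum_\tau\deg(\tau)\big(g(\tau)-g(o)\big)^2&\le n\sum_{\tau\ne o}4nZ(\tau)\big(g(\tau)-g(\tau^-)\big)^2\\
&\le4n^2R\sum_{\tau\ne o}\widehat Z(\tau)\big(g(\tau)-g(\tau^-)\big)^2.
\end{align*}
Hence the lazy walk has spectral gap at least $1/(8n^2R)$. Started at the root, it is within $\eps/(16n)$ of stationarity after $O(n^2R\log(nR/\eps))$ steps. At that time it is at a leaf with probability at least $1/(8n)$, and its conditional law is then within $\eps/2$ of the target. Make $\lceil8n\log(2/\eps)\rceil$ independent runs, and output the endpoint of the first run that ends at a leaf. The probability that there is no such run is at most $\eps/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Let $\eta=\rej(\sigma)$ and $\pred(\gamma)=-\sum_{t=2}^kc_t\sigma(\gamma(t))$. Since $c_1=1$, the function $\sigma$ passes $\gamma$ exactly when $\sigma(\gamma(1))=\pred(\gamma)$. Let $P(v)$ be a most likely value of $\pred(\gamma)$, for $\gamma$ uniform among the curves with $\gamma(1)=v$. Consider the random surface
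\[
\Gamma(t,t')=\sum_{0\le i,j<s}y_{ij}(t-1)^i(t'-1)^j,
\]
with independent uniform $y_{ij}\in V$. Given $\Gamma(\cdot,1)$, each curve $\Gamma(t,\cdot)$ is uniform subject to its value at $1$. Because $s\ge2$, each curve $\Gamma(\cdot,t')$ with $t'\ne1$ is uniform under the same conditioning. These statements also hold with the two arguments exchanged.

\emph{Step 1: $P$ is close to $\sigma$.} Condition on $\Gamma(1,1)=v$. Then $\Gamma(\cdot,1)$ and $\Gamma(1,\cdot)$ are independent uniform curves with value $v$ at $1$. With probability at least $1-2k\eta$, the function $\sigma$ passes $\Gamma(t,\cdot)$ and $\Gamma(\cdot,t)$ for all $2\le t\le k$. On that event,
\[
\pred(\Gamma(\cdot,1))=\sum_{t,t'=2}^kc_tc_{t'}\,\sigma(\Gamma(t,t'))=\pred(\Gamma(1,\cdot)).
\]
The largest atom of a distribution is at least its collision probability. So for every $v$,
\begin{equation}\label{eq:majority}
\bP\big(\pred(\gamma)=P(v)\ \big|\ \gamma(1)=v\big)\ge1-2k\eta\ge\tfrac12.
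\end{equation}
It follows that $\sigma$ and $P$ differ in at most $2\eta|V|$ points.

\emph{Step 2: $P$ passes every curve.} Fix $\gamma$ and condition on $\Gamma(\cdot,1)=\gamma$. By \eqref{eq:majority}, the following two events hold together with probability at least $1-2k^2\eta-k\eta>0$. First, $\pred(\Gamma(t,\cdot))=P(\gamma(t))$ for all $t\in[k]$. Second, $\sigma$ passes $\Gamma(\cdot,t')$ for all $2\le t'\le k$. For such a $\Gamma$,
\[
\sum_{t=1}^kc_tP(\gamma(t))=-\sum_{t'=2}^kc_{t'}\sum_{t=1}^kc_t\,\sigma(\Gamma(t,t'))=0.
\]

\emph{Step 3: $P\in\cQ$.} Since $k-1\le3(s-1)$, we can split $\{2,\dots,k\}$ into three sets of size at most $s-1$. For $j=1,2,3$, let $p_j$ be a polynomial of degree less than $s$ that vanishes on the $j$th set and has $p_j(1)=1$. Fix $v,h_1,h_2,h_3\in V$. Apply Step 2 to the eight curves $v+\sum_j\omega_jp_j(t)h_j$, $\omega\in\{0,1\}^3$, and take the alternating sum over $\omega$. For each $t\ge2$ the summand does not depend on one of the $\omega_j$, so these terms cancel. What remains says that the third difference of $P$ at $v$ in the directions $h_1,h_2,h_3$ vanishes.

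Thus the second difference of $P$ in the directions $h,h'$ does not depend on the base point. It is a symmetric biadditive form $H(h,h')$, hence bilinear since $q$ is prime. The function $P(v)-\frac12H(v,v)$ has vanishing second differences, so it is affine. Therefore $P\in\cQ$.
\end{proof}

\end{document}
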